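# Short proofs of Bell's theorems on the complexity of the kernel functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell showed that the Szegő, Bergman, and Poisson kernels of a finitely connected plane domain are built from finitely many functions of one variable. He also showed that the Bergman and Szegő kernels are rational only when the domain has a rational Riemann map. We give short proofs of both results. The second follows, for both kernels at once, from Lüroth's theorem and the position of a single pole on the double of the domain. The argument needs only that $K(\cdot,a)$ or $S(\cdot,a)$ be rational for infinitely many points $a$.

## 1. Introduction

On a simply connected domain, the Riemann map determines the classical kernel functions by elementary formulas. In [3], Bell asked how much of this simplicity survives on a domain with holes, and he gave an answer in two parts. The Szegő kernel $S(z,w)$, the Bergman kernel $K(z,w)$, and the Poisson kernel can still be assembled from finitely many functions of one variable. On the other hand, $K$ and $S$ are never rational on such a domain, and the Green's function is never the logarithm of a rational function.

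The second part has by far the longer proof in [3]. Bell first shows that the Ahlfors maps are rational, that the boundary is real analytic, and that the companion kernels $L$ and $\Lambda$ are rational. He then counts the zeroes and poles that the kernels have inside a hole as $w$ travels from one boundary curve to another. The count uses theorems on the boundary behavior of the zeroes, and it is carried out separately for $S$ and for $K$. A further argument, partly left to the reader, handles non-smooth boundaries.

In §5 we replace all of these steps by one short lemma. A quotient $K(\cdot,a)/K(\cdot,b)$ is meromorphic on the double of the domain, and just one of its poles is not confined to a fixed finite set as $a$ varies. If these quotients are rational, then by Lüroth's theorem they are all functions of a single function $g$. The lone moving pole forces $g$ to be one-to-one, so the double is a sphere. The same words apply to $S$. Since the quotients are conformally invariant, rough boundaries require no extra work.

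The ingredients have precedents. Bell used the extension of such quotients to the double in his later work [4, 6], and he proved in [5] that two Ahlfors maps generate the function field of the double. That theorem, the rationality of the Ahlfors maps, and Lüroth's theorem would also give genus zero, but we need neither of the first two results. Lüroth's theorem has been applied to rational functions sharing a level curve by Stephenson and Sundberg [14] (see also [10]). The field in our lemma is the analogue, on an arbitrary compact surface, of the one in Lazebnik's account of their result [9, §2]. We have not found the argument of §5 in the literature.

In §§3–4 we prove the first part of Bell's answer. A single orthogonality relation replaces his orthonormal basis, and it also yields the theorems of Bergman and Schiffer that he quotes. The ideas in these two sections are standard, and we claim only economy for them. We do not revisit the numerical procedures of [3]. Section 5 is independent of §§3–4, and no result of [3] is used anywhere. Theorem numbers from [3] refer to the arXiv version.

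The simply connected case shows what to look for. If $\Phi$ is a Riemann map of $\Omega$ onto the unit disc, then

$$K(z,w)=\frac{\Phi'(z)\overline{\Phi'(w)}}{\pi\big(1-\Phi(z)\overline{\Phi(w)}\big)^2},\qquad
S(z,w)=\frac{\sqrt{\Phi'(z)}\;\overline{\sqrt{\Phi'(w)}}}{2\pi\big(1-\Phi(z)\overline{\Phi(w)}\big)},\tag{1.1}$$

and the Green's function is

$$G(z,w)=\frac12\ln\left|\frac{1-\Phi(z)\overline{\Phi(w)}}{\Phi(z)-\Phi(w)}\right|^2.\tag{1.2}$$

When $\Phi(b)=0$, the quotient $K(z,a)/K(z,b)$ is a constant times $(1-\zeta\overline{\Phi(a)})^{-2}$, where $\zeta=\Phi(z)$. Its only pole in $\zeta$ is the reflection of $\Phi(a)$ in the unit circle. This is the moving pole that we shall use in general.

## 2. The kernel functions and the double

We first collect the classical facts that we need. They can be found in the books of Bergman [7] and Bell [2].

Let $\Omega$ be a bounded domain whose boundary $b\Omega$ consists of $n$ disjoint $C^\infty$ curves $\gamma_1,\dots,\gamma_n$, with $\gamma_n$ the outer one. Let $T$ be the positively oriented unit tangent, so that $dz=T\,ds$. We write $A^\infty$ for the holomorphic functions that are smooth on $\overline\Omega$, and $H^2$ for the Hardy space, with inner product $\langle u,v\rangle=\int_{b\Omega}u\bar v\,ds$. A subscript fixes the second variable of a kernel. Thus $S_w=S(\cdot,w)$, and $\langle h,S_w\rangle=h(w)$ for $h\in H^2$.

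The Green's function is normalized so that $G(z,w)+\ln|z-w|$ is harmonic. Then

$$K=-\frac2\pi\frac{\partial^2G}{\partial z\,\partial\bar w},\qquad\text{and we set}\qquad \Lambda=-\frac2\pi\frac{\partial^2G}{\partial z\,\partial w}.\tag{2.1}$$

Let $L$ be the Garabedian kernel. For $w\in\Omega$, the four functions

$$S_w,\qquad K_w,\qquad L_w-\frac1{2\pi(z-w)},\qquad \Lambda_w-\frac1{\pi(z-w)^2}\tag{2.2}$$

lie in $A^\infty$, and the third vanishes at $z=w$. When $b\Omega$ is real analytic, they extend holomorphically to a neighborhood of $\overline\Omega$. The kernels $S$ and $K$ are hermitian and positive on the diagonal, and

$$\overline{S_w}=-iL_wT,\qquad \overline{K_w}=-\Lambda_wT^2\qquad\text{on }b\Omega.\tag{2.3}$$

For $a\in\Omega$, the function $L_a$ has no zeroes in $\overline\Omega-\{a\}$. The Ahlfors map $f=S_a/L_a$ lies in $A^\infty$ and has modulus one on $b\Omega$. Its zeroes are $a_0=a$ and the $n-1$ zeroes $a_1,\dots,a_{n-1}$ of $S_a$. These are simple when $a$ is near the boundary [1]. The facts in this paragraph are used only in §§3–4.

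Now let $\Omega\subset\mathbb C$ be any $n$-connected domain such that no component of its boundary in the Riemann sphere $\widehat{\mathbb C}$ is a point. There is a biholomorphic map $\Phi$ of $\Omega$ onto a bounded domain $D$ with smooth real analytic boundary, and we take $D$ to be the unit disc when $n=1$. The Green's function is invariant under $\Phi$, the formula for $K$ in (2.1) remains valid, and

$$K(z,w)=\Phi'(z)\,K^D(\Phi(z),\Phi(w))\,\overline{\Phi'(w)}.\tag{2.4}$$

If $\Omega$ is bounded with $C^2$ boundary, then $\Phi'$ extends continuously and without zeroes to $\overline\Omega$ by Kellogg's theorem [11, Chapter 3]. Comparing unit tangents shows that its winding number along each boundary curve is $0$ or $\pm2$, so it has a holomorphic square root. The map $h\mapsto(h\circ\Phi)\sqrt{\Phi'}$ is then unitary between the Hardy spaces, and so

$$S(z,w)=\sqrt{\Phi'(z)}\;S^D(\Phi(z),\Phi(w))\;\overline{\sqrt{\Phi'(w)}}.\tag{2.5}$$

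The *double* of $D$ is obtained by gluing to $\overline D$, along $bD$, a second copy of $D$ with the conjugate complex structure [13]. It is a compact Riemann surface of genus $n-1$. We write $\tilde\zeta$ for the point of the second copy that corresponds to $\zeta\in D$. Suppose that $h$ and $h^*$ are meromorphic near $\overline D$ and that $h=\overline{h^*}$ on $bD$. By the reflection principle, the formula $h(\tilde\zeta)=\overline{h^*(\zeta)}$ extends $h$ meromorphically to the double. The double of the unit disc is $\widehat{\mathbb C}$, with $\tilde\zeta=1/\bar\zeta$.

## 3. Complexity of the Szegő kernel

In this section and the next, $\Omega$ is bounded with $C^\infty$ boundary, and $a$ is chosen so that the zeroes $a_0,\dots,a_{n-1}$ of $f$ are simple. We use the familiar computation of the reproducing kernel of a model space (see [8] for the disc).

Let $V$ be the span of $S_{a_0},\dots,S_{a_{n-1}}$. A function in $H^2$ is orthogonal to $V$ exactly when it vanishes at every $a_j$, that is, when it lies in $fH^2$. Hence $V=(fH^2)^\perp$. The $S_{a_j}$ are linearly independent, because polynomials take arbitrary values at the $a_j$. Their Gram matrix $[S(a_i,a_j)]$ therefore has an inverse $[c_{ij}]$, and

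$$v(z)=\sum_{i,j=0}^{n-1}c_{ij}\,S(z,a_i)\,v(a_j)\qquad\text{for }v\in V.\tag{3.1}$$

Since $S(a_j,a)=0$ for $j\ge1$, we have $c_{00}=1/S(a,a)$ and $c_{0j}=c_{j0}=0$ for $j\ge1$.

Fix $w\in\Omega$ and put $v=(1-\overline{f(w)}f)S_w$. Because $|f|=1$ on $b\Omega$,

$$\langle fh,v\rangle=\langle fh,S_w\rangle-f(w)\langle h,S_w\rangle=0\qquad\text{for all }h\in H^2.$$

Thus $v\in V$. As $v(a_j)=\overline{S(w,a_j)}$, formula (3.1) gives [3, Theorem 3.1].

**Theorem 3.1.** *For $z,w\in\Omega$,*

$$S(z,w)=\frac1{1-f(z)\overline{f(w)}}\left(\frac{S(z,a)\overline{S(w,a)}}{S(a,a)}+\sum_{i,j=1}^{n-1}c_{ij}\,S(z,a_i)\overline{S(w,a_j)}\right),\tag{3.2}$$

*where $[c_{ij}]_{i,j=1}^{n-1}$ is the inverse of $[S(a_i,a_j)]_{i,j=1}^{n-1}$.*

## 4. The Bergman and Poisson kernels

For $1\le i\le n-1$, put $\varphi_i=S_{a_i}L_a$. These functions are linearly independent, and they lie in $A^\infty$ because $S_{a_i}(a)=0$. The following lemma is a form of a theorem of Schiffer [12].

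**Lemma 4.1.** *If $u,u^*\in A^\infty$ and $\bar u=u^*T^2$ on $b\Omega$, then $u$ is a linear combination of $\varphi_1,\dots,\varphi_{n-1}$. Moreover, the period matrix $\big[\int_{\gamma_j}\varphi_i\,dz\big]_{i,j=1}^{n-1}$ is invertible.*

*Proof.* By (2.3), $\overline{L_a}=-iS_aT$ on $b\Omega$. For $h\in H^2$, Cauchy's theorem therefore gives

$$\langle fh,u/L_a\rangle=i\int_{b\Omega}\frac{h\,u^*}{L_a}\,dz=0.$$

So $u/L_a\in V$. This function vanishes at $a$, so the term $S_a$ is absent from its expansion (3.1). This proves the first claim.

By (2.3), each $\varphi_i$ satisfies the hypothesis, with $\varphi_i^*=-L_{a_i}S_a\in A^\infty$. Hence so does any linear combination $u$ of the $\varphi_i$. If the periods of $u$ vanish, then $u=F'$ with $F\in A^\infty$. Since $u\,dz=\overline{u^*dz}$ along $b\Omega$,

$$2i\iint_\Omega|u|^2\,dA=\int_{b\Omega}\overline F\,u\,dz=\overline{\int_{b\Omega}Fu^*\,dz}=0,$$

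and so $u=0$. ∎

We apply the lemma twice, each time after cancelling a pole, as in [7] and [2].

First let $U=K-4\pi S^2$. The function $4\pi L_w^2-\Lambda_w$ lies in $A^\infty$ by (2.2), and $\overline{U_w}=(4\pi L_w^2-\Lambda_w)T^2$ on $b\Omega$ by (2.3). Hence $U(z,w)=\sum_i\varphi_i(z)\mu_i(w)$. By (3.1), applied to $U_w/L_a$, each $\mu_i(w)$ is a fixed linear combination of the values $U(a_k,w)=\overline{U(w,a_k)}$. It is therefore a fixed linear combination of the $\overline{\varphi_j(w)}$.

Next, the Poisson kernel is $p(z,w)=\frac i\pi\frac{\partial G}{\partial w}(z,w)T(w)$ for $z\in\Omega$ and $w\in b\Omega$. Fix $z$ and put

$$u(w)=\frac i\pi\frac{\partial G}{\partial w}(z,w)+i\,\frac{S(w,z)L(w,z)}{S(z,z)}.$$

The simple poles at $w=z$ cancel, so $u\in A^\infty$. By (2.3), $uT=p(z,\cdot)-|S_z|^2/S(z,z)$ on $b\Omega$. This is real, so $\bar u=uT^2$, and the lemma gives $u=\sum_i\nu_i(z)\varphi_i$. Integration over $\gamma_j$ determines the $\nu_i(z)$. We have proved the following.

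**Theorem 4.2.** *With $S$ given by (3.2), there are constants $\lambda_{ij}$ and functions $\nu_i$ such that*

$$K(z,w)=4\pi S(z,w)^2+\sum_{i,j=1}^{n-1}\lambda_{ij}\,\varphi_i(z)\overline{\varphi_j(w)},$$

$$p(z,w)=\frac{|S(w,z)|^2}{S(z,z)}+\sum_{i=1}^{n-1}\nu_i(z)\,\varphi_i(w)T(w).$$

*If $\omega_j$ is the harmonic measure of $\gamma_j$, then the $\nu_i$ are the unique solution of*

$$\sum_{i=1}^{n-1}\nu_i(z)\int_{\gamma_j}\varphi_i\,dw=\omega_j(z)-\int_{\gamma_j}\frac{|S(w,z)|^2}{S(z,z)}\,ds,\qquad j=1,\dots,n-1.$$

Expanding the square of (3.2) in the first formula gives [3, Theorem 5.1]. The second is Bell's formula for the Poisson kernel in the form found in the journal version of [3] and recalled in [6, §5].

## 5. Domains with rational kernel functions

We call a kernel *rational* if it is a rational function of $z$ and $\bar w$. The next theorem contains Theorems 6.1, 6.2, and 6.3 of [3].

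**Theorem 5.1.** *Let $\Omega\subset\mathbb C$ be a finitely connected domain such that no component of its boundary in $\widehat{\mathbb C}$ is a point. The following are equivalent.*

1. *The Bergman kernel is rational.*
2. *$K(z,a)$ is rational in $z$ for infinitely many $a\in\Omega$.*
3. *$G(z,w)$ is a constant multiple of the logarithm of a real rational function of the real and imaginary parts of $z$ and $w$.*
4. *$\Omega$ is simply connected, and some rational function maps it one-to-one onto the unit disc.*

*If $\Omega$ is bounded with $C^2$ boundary, then the following are also equivalent to one another.*

5. *The Szegő kernel is rational.*
6. *$S(z,a)$ is rational in $z$ for infinitely many $a\in\Omega$.*
7. *Condition 4 holds with a map whose derivative is the square of a rational function.*

The constant in condition 3 accommodates any normalization of $G$; compare (1.2).

We use Lüroth's theorem [15]: *every field $\mathcal F$ with $\mathbb C\subsetneq\mathcal F\subset\mathbb C(z)$ has the form $\mathbb C(g)$.* Its proof is recalled at the end of the section.

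**Lemma 5.2.** *Let $X$ be a compact Riemann surface, and let $\Phi$ be a non-constant holomorphic map of a plane domain into $X$. Let $Z\subset X$ be finite and let $A\subset X$ be infinite. Suppose that for each $q\in A$ there is a meromorphic function $h_q$ on $X$ such that*

- *$h_q$ has a pole at $q$ and no poles outside $Z\cup\{q\}$, and*
- *$h_q\circ\Phi$ is rational.*

*Then there is a biholomorphic map $g:X\to\widehat{\mathbb C}$ such that $g\circ\Phi$ is rational.*

*Proof.* The meromorphic functions $h$ on $X$ for which $h\circ\Phi$ is rational form a field. It contains the constants and the $h_q$, and $h\mapsto h\circ\Phi$ embeds it in $\mathbb C(z)$. By Lüroth's theorem it equals $\mathbb C(g)$ for some non-constant $g$.

The map $g$ has finite fibers and finitely many critical points. We may therefore choose $q\in A$ that is not a critical point and satisfies $g(q)\notin g(Z)$. Write $h_q=r\circ g$ with $r$ rational. Every point of the fiber $g^{-1}(g(q))$ is a pole of $h_q$, because $q$ is one. The fiber misses $Z$, so it consists of $q$ alone, with multiplicity one. Hence $g$ has degree one. ∎

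*Proof of Theorem 5.1.* We first show that either of conditions 2 and 6 implies condition 4. Take $\Phi:\Omega\to D$ as in §2, and let $X$ be the double of $D$. Let $(k,\ell)$ denote $(K^D,\Lambda^D)$ under condition 2 and $(S^D,L^D)$ under condition 6. Let $E\subset D$ be the image under $\Phi$ of the infinite set in the hypothesis, and fix $\beta\in E$.

For $\alpha\in E-\{\beta\}$, put $h=k_\alpha/k_\beta$. By (2.4) or (2.5), $h\circ\Phi$ is rational. The tangent factors in (2.3) cancel in the quotient, so $h=\overline{\ell_\alpha/\ell_\beta}$ on $bD$. Thus $h$ extends meromorphically to $X$, with

$$h(\zeta)=\frac{k_\alpha(\zeta)}{k_\beta(\zeta)},\qquad h(\tilde\zeta)=\overline{\left(\frac{\ell_\alpha(\zeta)}{\ell_\beta(\zeta)}\right)}.$$

Let $Z$ consist of the zeroes of $k_\beta$ in $\overline D$ and the points $\tilde\zeta$ for which $\ell_\beta(\zeta)=0$. This set does not depend on $\alpha$. It is finite because $k_\beta$ and $\ell_\beta$ are meromorphic near $\overline D$ and not identically zero. By (2.2), $k_\alpha$ has no pole in $\overline D$, the only pole of $\ell_\alpha$ is $\alpha$, and $\ell_\beta$ is finite at $\alpha$. So $h$ has a pole at $\tilde\alpha$ and no poles outside $Z\cup\{\tilde\alpha\}$.

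Lemma 5.2 now gives a biholomorphic map $g:X\to\widehat{\mathbb C}$ with $g\circ\Phi$ rational. The genus $n-1$ of $X$ is therefore zero. Hence $D$ is the unit disc, $X=\widehat{\mathbb C}$, and $g$ is a Möbius transformation. It follows that $\Phi=g^{-1}\circ(g\circ\Phi)$ is rational, which is condition 4.

Under condition 6, formula (1.1) with $w=a$ then shows that $\sqrt{\Phi'}$ is rational too, so condition 7 holds. The implications $4\Rightarrow1$, $4\Rightarrow3$, and $7\Rightarrow5$ can be read from (1.1) and (1.2). The implications $1\Rightarrow2$ and $5\Rightarrow6$ are immediate.

It remains to prove $3\Rightarrow2$. By (2.1), condition 3 gives $QK=P$ on $\Omega\times\Omega$, where $P$ and $Q\not\equiv0$ are polynomials in the four real variables. For $a$ in a dense open subset of $\Omega$, the polynomial $Q(\cdot,a)$ is not identically zero. For such $a$, choose a horizontal segment in $\Omega$, at height $y_0$, on which it has no zeroes. On this segment $K(x+iy_0,a)$ is a rational function $r(x)$. The identity theorem gives $K(z,a)=r(z-iy_0)$ throughout $\Omega$. ∎

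**Remark.** For completeness, here is the textbook proof of Lüroth's theorem. If $g=P/Q\in\mathcal F$ is non-constant, then $z$ is a root of $P(t)-gQ(t)$, so $z$ is algebraic over $\mathcal F$. Let $m(t)$ be its monic minimal polynomial, of degree $d$. Since $z$ is transcendental over $\mathbb C$, some coefficient of $m$ is non-constant. Take $g=P/Q$ to be such a coefficient, in lowest terms.

Multiplying $m$ by the least common denominator of its coefficients gives a polynomial $M(z,t)$ that is primitive over $\mathbb C[z]$. Its degree in $z$ is at least $\max(\deg P,\deg Q)$. By Gauss's lemma,

$$P(t)Q(z)-P(z)Q(t)=M(z,t)\,N(z,t)$$

for some polynomial $N$. Comparing degrees in $z$ shows that $N$ depends only on $t$. A root of $N$ would make $g$ constant, so $N$ is constant. Thus $P(t)-gQ(t)$ has degree $d$, and $[\mathbb C(z):\mathbb C(g)]\le d=[\mathbb C(z):\mathcal F]$. Since $\mathbb C(g)\subset\mathcal F$, the two fields are equal.
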